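\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\DD}{{\cal D}}
\newcommand{\EE}{{\cal E}}
\newcommand{\GG}{{\cal G}}
\newcommand{\KK}{{\cal K}}
\newcommand{\OO}{{\cal O}}
\newcommand{\PP}{{\cal P}}
\newcommand{\PPP}{{\mathscr P}}
\newcommand{\MMM}{{\mathfrak M}}
\newcommand{\XXXX}{{\mathfrak X}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\xxi}{{\boldsymbol\xi}}
\newcommand{\eeta}{{\boldsymbol\eta}}
\newcommand{\mmu}{{\boldsymbol\mu}}
\newcommand{\dd}{{\textup d}}
\newcommand{\var}{{\mathrm{var}}}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}

\theoremstyle{plain}
\newtheorem*{mt}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
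\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{One-point controllability and mixing in total variation for random dynamical systems with long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite-dimensional discrete-time systems driven by a stationary noise. Kuksin and Shirikyan proved exponential mixing in total variation when the linearised system is controllable in one step at every point and the conditional law of the noise has a Lipschitz density with exponentially short memory. We show that controllability at one point, in any number of steps, is enough, and that the densities need no regularity in the noise variable. For smooth systems our controllability condition is also necessary. The convergence holds for entire trajectories, and its rate is that of the memory of the noise, with the optimal exponent in the algebraic case. We then prove convergence with no mixing or continuity assumption on the noise, provided that each of its values is non-degenerate given all the others. An example shows that the convergence may fail for a $1$-dependent noise.
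\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

A system forced by independent random inputs is a Markov chain, and its convergence to equilibrium is well understood; see~\cite{MT93}, and~\cite{AKSS07,Shi17} for the role of controllability. Correlated inputs are harder to treat. Hairer~\cite{Hai05,Hai07} adjoined the past of the noise to the state and found criteria for uniqueness of a stationary solution. Rates of convergence in total variation were obtained by Varvenne~\cite{Var19} for Gaussian noises and by R\'asonyi~\cite{Ras24} for contractive systems driven by linear processes. Noises with an independent component belong to the theory of Markov chains in random environments~\cite{GR18,Tru21}.

For general bounded stationary noises, Kuksin and Shirikyan proved exponential mixing in the dual-Lipschitz metric~\cite{KS25} and then, in finite dimension, in total variation~\cite{KS26}. They require the derivative of the system with respect to the noise to be surjective everywhere. They also require the law of the noise given its past to have a Lipschitz density, the past being measured with exponentially decaying weights. Gao and Kuksin~\cite{GK26} extended the total variation result to non-stationary and infinite-dimensional noises, keeping these requirements along a finite-dimensional subspace. The survey~\cite{Kuk26} announces algebraic mixing for the weights $(1+j)^{-m}$ with $m>2$. It refers to a preprint of Kuksin and Shirikyan, which we know only from that announcement. The question of how much mixing the noise must have is raised in~\cite[Remark~1.1]{KS25}.

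In this paper we remove the global surjectivity and the Lipschitz regularity, and we address that question. Let $X$ and $\KK$ be compact subsets of Euclidean spaces $H$ and $E$, and let $S:H\times E\to H$ be a $C^1$ map with $S(X\times\KK)\subset X$. Given a stationary process $\{\eta_k\}_{k\in\Z}$ in~$\KK$, consider the system
\begin{equation}\label{RDS}
u_k=S(u_{k-1},\eta_k),\quad k\ge1,\qquad u_0=u\in X.
\end{equation}
Let $Q(\xxi;\cdot)$ be the law of $\eta_1$ given that the past $(\eta_j,j\le0)$ equals~$\xxi$. Let $\beta(n)$ be the largest total variation distance between the conditional laws of $(\eta_1,\eta_2,\dots)$ given two pasts with the same last $n$ entries. A simplified form of our results is as follows; the exact statements are Theorems~\ref{t-rate} and~\ref{t-free} and their corollaries.

\begin{mt}
Suppose that the unforced system attracts $X$ uniformly to the origin, and that the pair $\bigl(D_uS(0,0),D_\eta S(0,0)\bigr)$ satisfies the Kalman rank condition. Let one of the following assumptions hold.
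\begin{itemize}
\item[\bf(A)] The measure $Q(\xxi;\cdot)$ has a density and is continuous in~$\xxi$ for the total variation metric, the noise is recurrent to zero, and $\beta(n)\to0$.
\item[\bf(B)] The Lebesgue measure on some fixed ball centred at zero is almost surely absolutely continuous with respect to the law of~$\eta_0$ given $(\eta_j,j\ne0)$.
\end{itemize}
Then there is a shift-invariant measure $\mmu$ on $X^{\Z_+}$ such that, for every $u\in X$,
\begin{equation}\label{main}
\|\DD(u_k,u_{k+1},\dots)-\mmu\|_\var\to0\quad\mbox{as $k\to\infty$}.
\end{equation}
In case~{\rm(A)} the convergence is uniform in~$u$. It is exponential if $\beta$ decays exponentially, and it has the rate $O(k^{-b})$ if $\beta(n)=O(n^{-b})$ for some $b>0$.
\end{mt}

Case~(A) contains the main theorem of~\cite{KS26} and the stationary case of \cite[Theorem~A]{GK26}; in the body of the paper $E$ may be a Banach space. It allows a scalar noise to drive a system of any dimension, and it concerns the whole future of a trajectory. In Theorem~\ref{t-rate}, dissipativity, recurrence and the Kalman condition are replaced by a single controllability hypothesis, which is necessary as well as sufficient for smooth systems. For the weights $(1+j)^{-m}$ we obtain the rate $k^{2-m}$ when $m>2$. If the densities are Lipschitz in the past and bounded below, we obtain the rate $k^{3/2-m}$ for $m>3/2$, and convergence for every $m>1$. The exponent $3/2-m$ is optimal for estimates that are uniform in the past.

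Case~(B) shows that {\it the noise does not have to be mixing, or even ergodic\/}. It follows from a general principle: a Doeblin condition for the system driven by an i.i.d.\ noise of law~$\lambda$ implies~\eqref{main} for every stationary noise into which values of law~$\lambda$ can be inserted. In this generality no rate is possible. Classical mixing of the noise is not sufficient either, since \eqref{main} can fail for a $1$-dependent noise with smooth conditional densities. We do not treat non-stationary noises or infinite-dimensional phase spaces, for which see~\cite{GK26}.

Let us indicate the ideas and their origin. For~(A) we use the Markovian reduction of~\cite{Hai05,KS25}, but we do not pass through mixing in a weak metric. A regular point of the control-to-state map lets two trajectories meet exactly, as in~\cite{Shi17} and in the treatment of Markovian noises in~\cite{KS26}. We arrange that the two noises then agree for a long time, so that they have a good chance to agree for ever. This last step comes from the theory of chains with complete connections~\cite{BFG99}, where square-summable variations were studied in~\cite{JO03,GT22}. For~(B) we prove a zero--two law, in the spirit of~\cite{TvH14}. A tail event is hardly affected by resampling a remote block of the noise, whereas such a resampling can merge two trajectories. The closest earlier result is Hairer's uniqueness criterion~\cite{Hai07} for strong Feller irreducible systems with an ergodic quasi-Markov noise. Our theorem gives convergence and needs no strong Feller property.

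Section~\ref{s1} contains the quantitative theorem and two examples, and Section~\ref{s2} its proof. Noises without mixing are the subject of Section~\ref{s3}. The appendix proves a continuity property of images of measures.

\subsection*{Notation}
We write $\Z_+$ and $\Z_-$ for the non-negative and non-positive integers, $\N$ for the positive ones, $\PP(Y)$ for the Borel probability measures on a Polish space~$Y$, and $\DD(\zeta)$ for the law of~$\zeta$. For finite measures, $\|\mu_1-\mu_2\|_\var=\sup_\Gamma|\mu_1(\Gamma)-\mu_2(\Gamma)|$. The image of $\mu$ under a map~$f$ is $f_*\mu$, and $\ell$ is the Lebesgue measure. We denote by $S_n(u;y)$ the state at time~$n$ of system~\eqref{RDS} when $(\eta_1,\dots,\eta_n)=y$. The variable
$$
Z_k=(u_k,\eta_{k+1},\eta_{k+2},\dots)
$$
determines $Z_{k+1}$ and the whole sequence $(u_k,u_{k+1},\dots)$.

\section{Dynamical systems driven by a noise with fading memory}\label{s1}

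\subsection{The extended system}
In Sections~\ref{s1} and~\ref{s2}, $H$ is a Euclidean space of dimension~$d$ and $E$ is a separable Banach space. The sets $X\subset H$ and $\KK\subset E$ are compact, the map $S:H\times E\to H$ is $C^1$ with $S(X\times\KK)\subset X$, and $\{\eta_k\}$ is a stationary process in~$\KK$.

We give $\KK^{\Z_-}$ the metric $\sum_{j\le0}2^j\|\xi_j-\xi_j'\|$ and regard $\eeta_k=(\eta_j,j\le k)$ as a point of that space. Let $\sigma=\DD(\eeta_0)$ and $\EE=\supp\sigma$. {\it We assume in these two sections that $Q(\xxi;\cdot)$ has a version that is continuous on~$\EE$ for the total variation metric}, and we fix that version.

Write $(\xxi,y)$ for the past obtained by appending $y$ to~$\xxi$. The law of $(\xxi,y)$ under $Q(\xxi;\dd y)$ is carried by~$\EE$ for $\sigma$-almost every~$\xxi$. Since $\EE$ is closed and this law is weakly continuous in~$\xxi$, the same is true for every $\xxi\in\EE$. We can therefore iterate~$Q$ and define, for $1\le n\le\infty$, the law $\QQ_n(\xxi;\cdot)$ of the next $n$ values of the noise.

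Set $\XXXX=X\times\EE$. For $U=(u,\xxi)\in\XXXX$, let $\IP_U$ be the probability under which $u_0=u$, $\eeta_0=\xxi$, the sequence $(\eta_1,\eta_2,\dots)$ has law $\QQ_\infty(\xxi;\cdot)$, and~\eqref{RDS} holds. Laws under $\IP_U$ are denoted by~$\DD_U$. Then $U_k=(u_k,\eeta_k)$ is a Feller Markov process in the compact space~$\XXXX$, and we write $\PPP_k(U;\cdot)$ for its transition probabilities. The law of the original trajectory~\eqref{RDS} is obtained by averaging $\IP_{(u,\xxi)}$ against $\sigma(\dd\xxi)$.

We write $\xxi\sim_n\xxi'$ if $\xi_j=\xi_j'$ for $-n<j\le0$. With suprema taken over such pairs in~$\EE$, put
\begin{gather*}
\beta(n)=\sup\|\QQ_\infty(\xxi;\cdot)-\QQ_\infty(\xxi';\cdot)\|_\var,\qquad
\alpha(n)=\sup\|Q(\xxi;\cdot)-Q(\xxi';\cdot)\|_\var,\\
h(n)=\sup\Bigl(1-\int\sqrt{Q(\xxi;\dd y)\,Q(\xxi';\dd y)}\Bigr).
\end{gather*}
These sequences are non-increasing.

\begin{lemma}\label{l-memory}
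For finite $n$, the map $\xxi\mapsto\QQ_n(\xxi;\cdot)$ is continuous in total variation. Furthermore,
\begin{equation}\label{beta}
\beta(n)\le\sum_{k\ge n}\alpha(k),\qquad \beta(n)^2\le2\sum_{k\ge n}h(k).
\end{equation}
\end{lemma}

\begin{proof}
Generate two noises with pasts $\xxi$ and $\xxi'$ step by step, using a maximal coupling at each step. They first disagree at step $j+1$ with probability at most $\sup_y\|Q((\xxi,y);\cdot)-Q((\xxi',y);\cdot)\|_\var$, where $y$ runs over the words of length~$j$ for which both pasts lie in~$\EE$. Appending a common word does not increase the distance between pasts, and $Q$ is uniformly continuous. This proves the continuity. If $\xxi\sim_n\xxi'$, the supremum is at most $\alpha(n+j)$, which gives the first bound.

Let $\xxi\sim_n\xxi'$ and let $I_j=\int\sqrt{\dd\QQ_j(\xxi;\cdot)\,\dd\QQ_j(\xxi';\cdot)}$, with $I_0=1$. Integrating in the last variable gives $I_{j+1}\ge(1-h(n+j))I_j$, so $1-I_j\le\sum_{k\ge n}h(k)$. By the Cauchy--Schwarz inequality,
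$$
\|\QQ_j(\xxi;\cdot)-\QQ_j(\xxi';\cdot)\|_\var^2\le1-I_j^2\le2(1-I_j).
$$
Letting $j\to\infty$ yields the second bound.
\end{proof}

\subsection{Main result and plan of the proof}
We use three hypotheses.

\begin{description}\sl
\item[Fading memory.] $\beta(n)\to0$ as $n\to\infty$.

\item[Absolute continuity.] There is a decomposition $E=F\oplus F^\dagger$, with $F$ finite-dimensional and $F^\dagger$ closed, such that every $Q(\xxi;\cdot)$ is absolutely continuous with respect to $\ell\otimes\nu_\xxi$ for some $\nu_\xxi\in\PP(F^\dagger)$.

\item[Controllability.] There is a point $\widehat U=(\hat u,\hat\xxi)\in\XXXX$ with two properties.
\begin{itemize}
\item[\rm(C1)] For any $U,U'\in\XXXX$ and any neighbourhood $\OO$ of~$\widehat U$, there is $s\ge0$ such that $\PPP_s(U;\OO)>0$ and $\PPP_s(U';\OO)>0$.
\item[\rm(C2)] There are $N\ge1$ and $\hat y\in\supp\QQ_N(\hat\xxi;\cdot)$ such that $D_yS_N(\hat u;\hat y)$ maps $F^N$ onto~$H$.
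\end{itemize}
\end{description}
When $E=F$, the second hypothesis says only that $Q(\xxi;\cdot)$ has a density. The quantity to be estimated is
$$
\Delta(k)=\sup_{U,U'\in\XXXX}\|\DD_U(Z_k)-\DD_{U'}(Z_k)\|_\var .
$$

\begin{theorem}\label{t-rate}
Under the three hypotheses above, $\Delta(k)\to0$. The process $\{U_k\}$ has a unique stationary measure~$\MMM$, and the projection $\mu$ of~$\MMM$ to~$X$ is not singular with respect to~$\ell$. If $\mmu$ is the law of $(u_0,u_1,\dots)$ for the stationary process, then
\begin{equation}\label{bound}
\|\DD_U(u_k,u_{k+1},\dots)-\mmu\|_\var\le\Delta(k)\quad\mbox{for all $U\in\XXXX$, $k\ge0$},
\end{equation}
and the same bound holds for the trajectory of~\eqref{RDS} with any $u\in X$. The following rates are valid.
\begin{itemize}
\item[\bf(a)] If $\beta(n)\le Ce^{-\gamma n^\kappa}$ with $\gamma>0$ and $0<\kappa\le1$, then $\Delta(k)\le C'e^{-\gamma'k^\kappa}$ for some $C',\gamma'>0$.
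\item[\bf(b)] If $\beta(n)\le r(n)$ for $n\ge1$, where $r$ is positive and non-increasing and $r(n)\le Kr(2n)$, then $\Delta(k)\le C'r(k)$ for $k\ge1$.
\end{itemize}
Conversely, let $E=F$ and $S\in C^\infty$. If $\Delta(k)\to0$ and $\mu$ is not singular, then {\rm(C1)} and~{\rm(C2)} hold at every point of $\supp\MMM$.
\end{theorem}

Property (C1) holds, in particular, if the measures $\PPP_k(U;\cdot)$ converge weakly to a common limit whose support contains~$\widehat U$. Thus a rank condition at one point upgrades weak mixing, at an unspecified rate, to the estimates of the theorem.

The proof has two parts. We first show that any two trajectories can be coupled so that, with a fixed probability and within a fixed time, their states and their last $n$ noise values coincide. We then derive two recursive inequalities for~$\Delta$ and solve them.

To compare the theorem with earlier results, we state the dissipativity and recurrence hypotheses of~\cite{KS26} and add a rank condition.

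\begin{description}\sl
\item[Dissipativity.] For each $\e>0$ there is $n_\e$ such that $|S_{n_\e}(u;0,\dots,0)|\le\e$ on~$X$.
\item[Recurrence to zero.] For each $n\ge1$ and $\delta>0$ there is $s\ge0$ such that the $\QQ_{s+n}(\xxi;\cdot)$-measure of the set $\{\|y_j\|<\delta\mbox{ for }s<j\le s+n\}$ is bounded below by a positive number independent of $\xxi\in\EE$.
\item[Kalman condition.] The spaces $A^jB(F)$, $0\le j<d$, span~$H$, where $A=D_uS(0,0)$ and $B=D_\eta S(0,0)$.
\end{description}

\begin{corollary}\label{c-rate}
These three conditions imply Controllability with $\widehat U=(0,\mathbf0)$, where $\mathbf0$ is the zero past. Hence, together with Fading memory and Absolute continuity, they imply the conclusions of Theorem~\ref{t-rate}.
\end{corollary}

\begin{proof}
As $\KK$ and $\EE$ are closed, Recurrence to zero gives $0\in\KK$ and $\mathbf0\in\EE$. Then $X$ is invariant under $S(\cdot,0)$, so $S_n(u;0,\dots,0)\to0$ uniformly on~$X$. It follows that $0\in X$ and $S(0,0)=0$.

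Let $\e>0$ and $n\ge n_\e$. By compactness, there is $\delta\in(0,\e)$ such that
\begin{equation}\label{small}
|S_n(u;y)|<2\e\quad\mbox{for $u\in X$ and $y\in\KK^n$ with $\max\nolimits_j\|y_j\|<\delta$}.
\end{equation}
If $\e$ is small and $n$ is large, then $n$ consecutive noise values of norm less than~$\delta$ bring $U_k$ into a given neighbourhood of $(0,\mathbf0)$. Recurrence to zero now gives~(C1).

The operator $D_yS_d(0;0)$ has blocks $A^{d-1}B,\dots,B$, so it maps $F^d$ onto~$H$. For small~$\e$, the same is true of $D_yS_d(u;y)$ when $|u|<2\e$ and all $\|y_j\|<\e$. Take $n$ and $\delta$ as in~\eqref{small}. By Recurrence to zero, for some $N\ge n+d$ the support of $\QQ_N(\mathbf0;\cdot)$ contains a word $\hat y$ whose last $n+d$ letters have norm less than~$\delta$. The derivative of $S_N(0;\cdot)$ at~$\hat y$ in the last $d$ letters maps $F^d$ onto~$H$, which is~(C2).
\end{proof}

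In \cite[Theorem~3.1]{KS26}, and in the stationary case of \cite[Theorem~A]{GK26}, one has $B(F)=H$ and $\alpha(n)$ decays exponentially. Both results therefore follow from Corollary~\ref{c-rate}, \eqref{beta} and~(a).

Suppose instead that $Q$ is Lipschitz in total variation for the distance
\begin{equation}\label{weights}
\sum_{j\ge0}(1+j)^{-m}\|\xi_{-j}-\xi'_{-j}\|,\qquad m>1.
\end{equation}
Then $\alpha(n)\le Cn^{1-m}$, and~(b) gives $\Delta(k)\le Ck^{2-m}$ for $m>2$. Suppose further that $E=F$, that $\KK$ is a ball centred at zero, and that the density $\rho(\xxi,y)$ is continuous and positive on $\EE\times\KK$ and Lipschitz in~$\xxi$ for~\eqref{weights}, uniformly in~$y$. Then $h(n)\le Cn^{2-2m}$, so $\Delta(k)\le Ck^{3/2-m}$ for $m>3/2$.

\subsection{Application and optimality of the rate}\label{s-ex}

\subsubsection*{A kicked oscillator}
Let $\gamma>0$, let $\{\eta_k\}$ be real-valued and bounded, and consider
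$$
\ddot q+\gamma\dot q+q+q^3=\sum_{k\ge1}\eta_k\,\delta(t-k).
$$
The values of $(q,p)=(q,\dot q)$ just after the kicks satisfy~\eqref{RDS} with $S(u,\eta)=\varphi(u)+\eta e_2$, where $\varphi$ is the time-one map of the free flow and $e_2=(0,1)$. Here $D_\eta S$ has rank one, so it is nowhere surjective.

For small $\e>0$, the function $L=\frac12p^2+\frac12q^2+\frac14q^4+\e qp$ is comparable to $p^2+q^2+q^4$ and satisfies $\dot L\le-cL$ along the free flow. A kick increases it by at most $C(\sqrt L+1)$. Hence $X=\{L\le R\}$ is invariant for large~$R$, and Dissipativity holds. The first component of $D\varphi(0)e_2$ is $x(1)$, where $\ddot x+\gamma\dot x+x=0$, $x(0)=0$ and $\dot x(0)=1$. Zeros of~$x$ are at least $\pi$ apart, so $x(1)\ne0$ and the Kalman condition holds. Both cases of the Main Theorem thus apply, whatever the size of the kicks.

\subsubsection*{The exponent cannot be improved}
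\begin{proposition}\label{p-sharp}
For every $b>0$ there is a system satisfying the hypotheses of Corollary~\ref{c-rate}, with $\beta(n)\le Cn^{-b}$, for which the supremum over~$U$ of the left-hand side of~\eqref{bound} is at least $c_\e k^{-b-\e}$ for all $\e>0$ and $k\ge1$.
\end{proposition}

\begin{proof}
Take $X=\KK=[-1,1]$ and $S(u,\eta)=\eta$. Let $a_j=c(1+j)^{-b-3/2}$ with $\sum_{j\ge0}a_j=\frac12$, and put
$$
Q(\xxi;\dd y)=\tfrac12\bigl(1+y\,l(\xxi)\bigr)\dd y,\qquad l(\xxi)=\sum_{j\ge0}a_j\xi_{-j}.
$$
By the Feller property and compactness, there is a stationary process with these conditional laws. The densities are at least~$\frac14$, so $\EE=\KK^{\Z_-}$ and Recurrence to zero holds. We are in the situation described after~\eqref{weights}, with $m=b+3/2$. Hence $\beta(n)\le Cn^{-b}$.

Start from the constant past $\xi_j\equiv1$. We have $\eta_k=\frac13l(\eeta_{k-1})+M_k$, where the $M_k$ are martingale differences with $|M_k|\le2$. By induction $\E\eta_k\ge0$, and therefore $\E\eta_k\ge\frac13\sum_{j\ge k-1}a_j$. Consequently $Y=k^{-1/2}(u_{k+1}+\dots+u_{2k})$ has mean $m_k\ge c'k^{-b}$.

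Solving the linear recursion gives $\eta_k-\E\eta_k=\sum_{j=1}^kr_{k-j}M_j$, with $r_i\ge0$ and $\sum r_i\le\frac65$. Thus $Y-m_k=k^{-1/2}\sum_{j\le2k}c_jM_j$ with deterministic $c_j\in[0,\frac65]$. By Azuma's inequality, each moment of $Y-m_k$ is bounded uniformly in~$k$.

For the past $\xi_j\equiv-1$, the law of $Y$ is reflected. If $D$ is the total variation distance between the two laws of~$Y$, then H\"older's inequality gives $2m_k\le C_q(1+m_k)D^{1-1/q}$ for every $q>1$. Taking $q$ large, we get $D\ge c_\e k^{-b-\e}$. The triangle inequality completes the proof.
\end{proof}

This concerns the bound that is uniform in the past. We do not claim that the rate remains optimal after averaging over the past.

\section{Proof of Theorem~\ref{t-rate}}\label{s2}

\subsection*{Making two trajectories meet}
Fix $n\ge1$ and set $W_t=(u_t,\eta_{t+1},\dots,\eta_{t+n})$.

\begin{lemma}\label{l-meet}
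There are an integer $T\ge n$ and a number $c\in(0,1)$, both depending on~$n$, such that for any $U,U'\in\XXXX$ one can find $t\le T-n$ with
$$
\|\DD_U(W_t)-\DD_{U'}(W_t)\|_\var\le1-c.
$$
\end{lemma}

\begin{proof}
Choose a dense sequence $\{\xxi^i\}_{i\ge1}$ in~$\EE$ and put $\nu=\sum_i2^{-i}\nu_{\xxi^i}$. A null set of $\ell\otimes\nu$ is null for every $Q(\xxi^i;\cdot)$ and, by continuity, for every $Q(\xxi;\cdot)$. Hence $\QQ_j(\xxi;\cdot)\ll(\ell\otimes\nu)^{j}$ for all $\xxi\in\EE$ and finite~$j$.

Let $O\subset E^N$ be the open set of words~$y$ for which $D_yS_N(\hat u;y)$ maps $F^N$ onto~$H$. By~(C2), $a:=\QQ_N(\hat\xxi;O)>0$. Let $\lambda_\xxi$ be the restriction of $\QQ_{N+n}(\xxi;\cdot)$ to $O\times E^n$, and let $\varPsi_u(y,y')=(S_N(u;y),y')$. Then
$$
\DD_U(W_N)\ge(\varPsi_u)_*\lambda_\xxi\quad\mbox{for $U=(u,\xxi)$}.
$$
The measure $\Lambda=(\varPsi_{\hat u})_*\lambda_{\hat\xxi}$ has mass~$a$, and
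$$
\|(\varPsi_u)_*\lambda_\xxi-\Lambda\|_\var\le\|\lambda_\xxi-\lambda_{\hat\xxi}\|_\var+\|(\varPsi_u)_*\lambda_{\hat\xxi}-(\varPsi_{\hat u})_*\lambda_{\hat\xxi}\|_\var.
$$
As $U\to\widehat U$, the first term tends to zero by Lemma~\ref{l-memory}. The second tends to zero by Theorem~\ref{t-image}, applied with $V=F^N$ and with the remaining coordinates in $(F^\dagger)^N\times E^n$ as the parameter. That theorem also shows that the projection of~$\Lambda$ to~$H$ is absolutely continuous. So there is an open neighbourhood $\OO$ of~$\widehat U$ such that
\begin{equation}\label{minor}
\IP_U\{W_N\in\Gamma\}\ge\Lambda(\Gamma)-a/4\quad\mbox{for $U\in\OO$ and all Borel sets $\Gamma$}.
\end{equation}

By the Feller property, the sets $\{(U,U'):\PPP_s(U;\OO)>p,\ \PPP_s(U';\OO)>p\}$, with $s\ge0$ and $p>0$, are open. By~(C1), they cover the compact space $\XXXX\times\XXXX$. Hence there are $s_0$ and $p>0$ such that, for each pair $U,U'$, both probabilities exceed~$p$ for some $s\le s_0$. Put $t=s+N$. The Markov property and~\eqref{minor} give $\IP_U\{W_t\in\Gamma\}\ge p(\Lambda(\Gamma)-a/4)$ for all~$\Gamma$, and likewise for~$U'$. Therefore
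$$
\IP_U\{W_t\in\Gamma\}-\IP_{U'}\{W_t\in\Gamma\}
=1-\IP_U\{W_t\notin\Gamma\}-\IP_{U'}\{W_t\in\Gamma\}\le1-pa/2.
$$
We take $c=pa/2$ and $T=s_0+N+n$.
\end{proof}

\subsection*{Two recursive inequalities}
Set $\delta_k(U,U')=\|\DD_U(Z_k)-\DD_{U'}(Z_k)\|_\var$. Since $Z_{k+1}$ is a function of~$Z_k$, this is non-increasing in~$k$. Write $U\sim_nU'$ if $u=u'$ and $\xxi\sim_n\xxi'$, and let
$$
G_n(k)=\sup_{U\sim_nU'}\delta_k(U,U').
$$
As $Z_k$ is a function of $u_0$ and $(\eta_1,\eta_2,\dots)$, we have $G_n(k)\le\min\{\Delta(k),\beta(n)\}$.

Suppose that $(U_t,U_t')$ is a coupling of $\PPP_t(U;\cdot)$ and $\PPP_t(U';\cdot)$ for which $U_t\sim_nU_t'$ with probability at least~$q$. For a Borel set~$\Gamma$, put $f(V)=\IP_V\{Z_k\in\Gamma\}$. By the Markov property,
$$
\IP_U\{Z_{k+t}\in\Gamma\}-\IP_{U'}\{Z_{k+t}\in\Gamma\}=\E\bigl(f(U_t)-f(U_t')\bigr).
$$
The integrand is at most $G_n(k)$ when $U_t\sim_nU_t'$, and it is always at most~$\Delta(k)$. Hence
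\begin{equation}\label{key}
\delta_{k+t}(U,U')\le(1-q)\Delta(k)+q\,G_n(k).
\end{equation}

We use this twice. For arbitrary $U$ and $U'$, take $t$ from Lemma~\ref{l-meet} and extend a maximal coupling of the two laws of~$W_t$ to a coupling of the trajectories. If $W_t=W_t'$, then $U_{t+n}\sim_nU_{t+n}'$. Since $t+n\le T$, we obtain
\begin{equation}\label{R1}
\Delta(k+T)\le(1-c)\Delta(k)+c\,G_n(k).
\end{equation}
For $U\sim_nU'$, a maximal coupling of the next $t$ noise values gives $U_t\sim_{n+t}U_t'$ with probability at least $1-\beta(n)$. Therefore
\begin{equation}\label{R2}
G_n(k+t)\le\beta(n)\Delta(k)+G_{n+t}(k).
\end{equation}

\subsection*{Decay of $\Delta$}
Choose $n$ with $\beta(n)\le\frac12$, take the corresponding $T$ and~$c$, and put $\theta=1-c/2$. By~\eqref{R2}, $G_n(k+t)\le\frac12\Delta(k)+\beta(t)$. Inserting this into~\eqref{R1} gives $\Delta(k+t+T)\le\theta\Delta(k)+c\beta(t)$. After $J$ iterations,
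\begin{equation}\label{R3}
\Delta\bigl(k+J(t+T)\bigr)\le\theta^J\Delta(k)+2\beta(t).
\end{equation}
Letting $J\to\infty$ and then $t\to\infty$, we see that $\Delta(k)\to0$.

\smallskip
{\it Proof of\/} (b). Fix $J$ with $\theta^JK\le\frac12$. For $k\ge8JT$, set $k'=\lceil k/2\rceil$ and $t=\lfloor k/(4J)\rfloor$. Then $k'+J(t+T)\le k$ and $t\ge k/(8J)$. The doubling property gives $r(k')\le Kr(k)$ and $r(t)\le C_1r(k)$, with $C_1$ independent of~$k$. By~\eqref{R3},
$$
\frac{\Delta(k)}{r(k)}\le\frac12\,\frac{\Delta(k')}{r(k')}+2C_1.
$$
Since $k'<k$, the ratio $\Delta/r$ is bounded, by induction.

\smallskip
{\it Proof of\/} (a). This time we choose $n$ so large that
$$
\sum_{j\ge0}\beta(n+j)\,e^{\gamma(j+1)^\kappa/2}\le\tfrac12,
$$
and we define $T$, $c$ and $\theta$ accordingly. Iterating~\eqref{R2} with $t=1$ gives
$$
G_n(k)\le\sum_{j=0}^{k-1}\beta(n+j)\Delta(k-j-1)+\beta(n+k).
$$
Let $w(k)=e^{\gamma'k^\kappa}$, where $\gamma'\in(0,\gamma/2]$ is so small that $\theta w(T)<1$. Note that $w(k+l)\le w(k)w(l)$. With $M_k=\max_{j\le k}w(j)\Delta(j)$, we find $w(k)G_n(k)\le\frac12M_k+C$. Then~\eqref{R1} yields
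$$
w(k+T)\Delta(k+T)\le w(T)\,(\theta M_k+cC).
$$
As $\theta w(T)<1$, the sequence $M_k$ is bounded.

\subsection*{The limiting measure}
A Feller process in a compact space has a stationary measure~$\MMM$. Under $\IP_\MMM=\int\IP_U\,\MMM(\dd U)$, the law of $Z_k$ does not depend on~$k$. Hence
\begin{equation}\label{limit}
\|\DD_U(Z_k)-\DD_\MMM(Z_0)\|_\var\le\Delta(k)\quad\mbox{for all $U\in\XXXX$}.
\end{equation}
This implies~\eqref{bound}, and averaging over~$\xxi$ gives the same bound for~\eqref{RDS}. When $\Delta(k)\to0$, inequality~\eqref{limit} determines $\DD_\MMM(Z_0)$. It therefore determines the law of $(u_n,\eta_1,\dots,\eta_n)$ for each~$n$, and hence~$\MMM$.

Let $\OO$ be the set in~\eqref{minor}. By~(C1), $\sum_s2^{-s}\PPP_s(U;\OO)>0$ for every~$U$, so $\MMM(\OO)>0$. Let $\Gamma\subset H$ be a Borel set whose complement is Lebesgue-null. Then $\Lambda(\Gamma\times E^n)=a$, and~\eqref{minor} gives $\mu(\Gamma)\ge\frac34a\,\MMM(\OO)>0$. Thus $\mu$ is not singular.

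\subsection*{The converse}
Assume that $\Delta(k)\to0$, so that $\MMM$ is unique and~\eqref{limit} applies. Let $\widehat U\in\supp\MMM$. Each neighbourhood of~$\widehat U$ contains an open neighbourhood $\OO$ defined in terms of~$u$ and the last $n$ entries of the past, for some~$n$. The event $\{U_{k+n}\in\OO\}$ is determined by~$Z_k$. So $\PPP_{k+n}(U;\OO)\to\MMM(\OO)>0$ for every~$U$, which proves~(C1).

If (C2) fails, then for each~$N$ the support of $\QQ_N(\hat\xxi;\cdot)$ consists of critical points of $S_N(\hat u;\cdot)$. By Sard's theorem, all the measures $\DD_{\widehat U}(u_N)$ are carried by one Lebesgue-null set. The same is then true of their total variation limit~$\mu$, contrary to the assumption. Theorem~\ref{t-rate} is proved.

\section{Dynamical systems driven by a noise without mixing}\label{s3}

\subsection{From independent to stationary noises}
Let now $X$ and $\KK$ be arbitrary Polish spaces and $S:X\times\KK\to X$ a continuous map. Let $\eta=\{\eta_k\}_{k\in\Z}$ be any stationary process in~$\KK$. We denote its law by~$P$ and the left shift of $\KK^\Z$ by~$\vartheta$. No continuity of conditional laws is assumed.

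A random initial state~$v$, possibly defined on an extension of the probability space, is {\it non-anticipating\/} if its conditional law given~$\eta$ depends only on~$\eeta_0$. It is {\it admissible\/} if, in addition, the laws $\DD(u_k)$ of its trajectory form a tight family. When $X$ is compact, every deterministic state is admissible.

Fix $\lambda\in\PP(\KK)$. The name of the first hypothesis below is borrowed from percolation theory~\cite{LS99}. The second concerns only the Markov chain driven by i.i.d.\ variables of law~$\lambda$.

\begin{description}\sl
\item[Insertion tolerance.] Almost surely, $\lambda$ is absolutely continuous with respect to the conditional law of~$\eta_0$ given $(\eta_j,j\ne0)$.
\item[Doeblin condition.] For each compact set $C\subset X$ there are $N\ge1$ and $\e>0$ such that
$$
\|S_N(u;\cdot)_*\lambda^N-S_N(u';\cdot)_*\lambda^N\|_\var\le1-\e\quad\mbox{for $u,u'\in C$}.
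$$
\end{description}

\begin{theorem}\label{t-free}
Assume these two hypotheses, and assume that an admissible initial state exists. Then there is an admissible state~$\hat v$ for which the corresponding sequence $\{\hat Z_k\}$ is stationary. For every admissible initial state,
$$
\|\DD(Z_k)-\DD(\hat Z_0)\|_\var\to0\quad\mbox{as $k\to\infty$}.
$$
In particular, \eqref{main} holds with $\mmu=\DD(\hat u_0,\hat u_1,\dots)$, and the non-anticipating stationary solution is unique in law.
\end{theorem}

\begin{proof}
Define a map of the space $X\times\KK^\N$ by
$$
\Theta(x,y_1,y_2,\dots)=(S(x,y_1),y_2,y_3,\dots),
$$
so that $Z_k=\Theta^kZ_0$. Let $\GG_k$ be the preimage of the Borel $\sigma$-algebra under~$\Theta^k$. These $\sigma$-algebras decrease, and we denote their intersection by~$\GG_\infty$.

\smallskip
{\it Step 1: Resampling a remote block.\/}
Let $R_j$ be the Markov operator that replaces the $j$-th coordinate of a point of $\KK^\Z$ by an independent variable of law~$\lambda$. Insertion tolerance and stationarity give $R_jP\ll P$. Markov operators preserve absolute continuity, so for each~$N$ we have $R_1\cdots R_NP=gP$ with some $g\in L^1(P)$. By stationarity,
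$$
R_{j+1}\cdots R_{j+N}P=(g\circ\vartheta^j)P.
$$

Let $v$ be non-anticipating and $j\ge0$. Let $\eta^{(j)}$ be obtained from~$\eta$ by replacing $(\eta_{j+1},\dots,\eta_{j+N})$ with a vector of law $\lambda^N$ independent of everything else. Put $Z_0^{(j)}=(v,\eta^{(j)}_1,\eta^{(j)}_2,\dots)$. The past $\eeta_0$ is unchanged, and hence so is the conditional law of~$v$. Therefore the law of $(v,\eta^{(j)})$ has density $g\circ\vartheta^j$ with respect to that of $(v,\eta)$.

We claim that, for every Borel set $A\subset X\times\KK^\N$,
\begin{equation}\label{insens}
\IP\bigl\{\mathbf1_A(Z_0^{(j)})\ne\mathbf1_A(Z_0)\bigr\}\to0\quad\mbox{as $j\to\infty$}.
\end{equation}
Given $\delta>0$, choose a set $A_0$ depending on finitely many coordinates such that $\IP\{Z_0\in A\triangle A_0\}\le\delta$. For large~$j$ we have $\mathbf1_{A_0}(Z_0^{(j)})=\mathbf1_{A_0}(Z_0)$. For any $L>0$, the probability in~\eqref{insens} is then at most
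$$
\delta+\E\bigl[g(\vartheta^j\eta)\mathbf1_{A\triangle A_0}(Z_0)\bigr]\le(1+L)\delta+\int_{\{g>L\}}g\,\dd P.
$$
Choosing first $L$ and then~$\delta$ proves the claim.

\smallskip
{\it Step 2: Tail events do not depend on the initial state.\/}
Let $v$ and $v'$ be admissible. We realise them with the same noise, conditionally independent given~$\eta$, and mark by primes the objects associated with~$v'$. Take $A\in\GG_\infty$, so that $A=\Theta^{-k}A_k$ with a Borel set $A_k$ for every~$k$. Set $\phi=\mathbf1_A(Z_0)$ and $\phi'=\mathbf1_A(Z_0')$.

Fix a compact set $C\subset X$, and take $N$ and $\e$ from the Doeblin condition. Let $\psi_j$ be the average of $\mathbf1_A(Z_0^{(j)})$ over the resampled block. That block does not affect~$u_j$, so
$$
\psi_j=\int_{\KK^N}\mathbf1_{A_{j+N}}\bigl(S_N(u_j;y),\eta_{j+N+1},\eta_{j+N+2},\dots\bigr)\,\lambda^N(\dd y).
$$
The same formula with $u_j'$ in place of $u_j$ gives~$\psi_j'$. Hence $|\psi_j-\psi_j'|\le1-\e$ whenever $u_j,u_j'\in C$. If also $\phi\ne\phi'$, then $|\psi_j-\phi|+|\psi_j'-\phi'|\ge\e$. It follows that
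$$
\IP\{\phi\ne\phi'\}\le\IP\{u_j\notin C\}+\IP\{u_j'\notin C\}+\e^{-1}\,\E\bigl(|\psi_j-\phi|+|\psi_j'-\phi'|\bigr).
$$
By~\eqref{insens}, the last term tends to zero as $j\to\infty$. By tightness, the first two terms can be made small, uniformly in~$j$, by the choice of~$C$. Thus $\phi=\phi'$ almost surely, and the laws $M=\DD(Z_0)$ and $M'=\DD(Z_0')$ coincide on~$\GG_\infty$.

Let $M_0=\frac12(M+M')$ and $f=\dd M/\dd M_0$. What we have shown means that $\E_{M_0}(f\,|\,\GG_\infty)=1$. The reverse martingale theorem now gives
\begin{equation}\label{merge}
\|\DD(Z_k)-\DD(Z_k')\|_\var=\int\bigl|\E_{M_0}(f\,|\,\GG_k)-1\bigr|\,\dd M_0\to0.
\end{equation}

\smallskip
{\it Step 3: A stationary solution.\/}
We use the Bogolyubov--Krylov argument. For an admissible initial state, the laws of $(u_k,\vartheta^k\eta)$ on $X\times\KK^\Z$ form a tight family, and each has second marginal~$P$. Their Ces\`aro means have a weak limit point~$\widehat M$. It has second marginal~$P$ and is invariant under the continuous map $(x,\omega)\mapsto(S(x,\omega_1),\vartheta\omega)$.

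For a bounded Borel function $b$ on $\KK^\Z$, let $\bar b$ be its conditional $P$-expectation given $(\omega_j,j\le0)$. A measure on $X\times\KK^\Z$ with second marginal~$P$ is the law of a non-anticipating pair if and only if it integrates $a(x)(b-\bar b)(\omega)$ to zero for all such~$b$ and all $a\in C_b(X)$. The Ces\`aro means have this property. It passes to the limit, because $b-\bar b$ can be approximated in $L^1(P)$ by bounded continuous functions and the marginal~$P$ is fixed.

Thus $\widehat M=\DD(\hat v,\eta)$ for a non-anticipating state~$\hat v$. The sequence $\{\hat Z_k\}$ is stationary, so $\hat v$ is admissible. It remains to apply~\eqref{merge} with $v'=\hat v$.
\end{proof}

\begin{corollary}\label{c-free}
Let $H$, $E$, $X$, $\KK$ and $S$ be as in Section~\ref{s1}, and let Dissipativity and the Kalman condition hold for a decomposition $E=F\oplus F^\dagger$. Suppose that the stationary noise is insertion tolerant for a measure $\lambda$ such that $0\in\supp\lambda$ and $\lambda\ll\ell\otimes\nu$ for some $\nu\in\PP(F^\dagger)$. Then there is a shift-invariant measure $\mmu$ for which~\eqref{main} holds for every $u\in X$.
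\end{corollary}

\begin{proof}
The i.i.d.\ noise of law~$\lambda$ satisfies all the hypotheses on the noise in Corollary~\ref{c-rate}. For that noise $\Delta(k)\to0$, which gives the Doeblin condition with $C=X$. Now apply Theorem~\ref{t-free}.
\end{proof}

Corollaries~\ref{c-rate} and~\ref{c-free} prove the Main Theorem.

\subsection{Examples and counterexamples}
The following noises are insertion tolerant, with $\lambda$ the uniform measure on a ball centred at zero.

\begin{enumerate}
\item Let $\eta_k=\tanh g_k$, where $\{g_k\}$ is a stationary Gaussian sequence whose spectral density $f$ satisfies $1/f\in L^1$. By Kolmogorov's interpolation theorem~\cite{Roz67}, this condition holds exactly when $g_0$ has positive variance given the other~$g_j$. It is the condition under which uniqueness is proved in~\cite{Hai07}, and it holds for fractional Gaussian noise of any Hurst index.

\item Let $\eta_k=a_k+\zeta_k$, where $\{a_k\}$ is any stationary sequence with $|a_k|\le\frac12$, and the $\zeta_k$ are i.i.d., uniform on $[-1,1]$ and independent of~$\{a_k\}$. Such a noise need not be mixing or ergodic.

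\item Let $\rho$ be a positive density as described after~\eqref{weights}, with any $m>1$. The density of $\eta_0$ given $\eeta_{-1}$ and $\eta_1,\dots,\eta_n$ is proportional to $\prod_{j=0}^n\rho(\eeta_{j-1},\eta_j)$. When $\eta_0$ varies, this product changes by a factor of at most $C\prod_{j\ge1}(1+Cj^{-m})<\infty$. So the conditional law dominates $\e\lambda$ with $\e>0$ independent of~$n$, and martingale convergence preserves this bound as $n\to\infty$.
\end{enumerate}

Our last result shows that conditioning on the future in~(B) cannot be replaced by a classical mixing assumption. A two-state example with a similar mechanism appears in \cite[Section~2.2]{Hai07}.

\begin{proposition}\label{p-counter}
There is a smooth map $S(u,\eta)=\varphi(u)+\eta$ on $\R\times\R$, with $|\varphi(u)|\le|u|/2$ and $S(X\times\KK)\subset X$ for $X=[-5,5]$ and $\KK=[-4,4]$, that has the following properties. Here $u_k^\pm$ denote the trajectories issued from~$\pm4$.
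\begin{itemize}
\item[\bf(i)] There is a $1$-dependent stationary noise in~$\KK$ for which $\inf_k\E(u_k^+-u_k^-)>0$. Its conditional densities given the past are uniformly Lipschitz in~$y$ and uniformly positive on $[-1,1]$.
\item[\bf(ii)] For any sequence $r_k\to0$, there is a noise satisfying~{\rm(B)} for which $\|\DD(u_k^+)-\DD(u_k^-)\|_\var\ge r_k$ for all large~$k$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a smooth $\varphi$ such that $\varphi'>0$ everywhere, $|\varphi(u)|\le\min\{|u|/2,1\}$, and $\varphi'\ge4$ on some interval $I\subset(1,2)$. Let $\{z_k\}$ be i.i.d.\ with a smooth density $p$ that is positive on $(-3,3)$ and vanishes elsewhere. We put so much of its mass on~$I$ that $\E[1/\varphi'(z_0)]\le\frac12$.

\smallskip
(i) The noise $\eta_k=z_k-\varphi(z_{k-1})$ is $1$-dependent. The conditional density of $\eta_1$ given $\eeta_0$ is an average of the functions $y\mapsto p(y+\varphi(z))$, so it has the stated properties.

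The sequence $\{z_k\}$ itself solves the recursion in~\eqref{RDS}. Since $\varphi$ is increasing, $u_k^-<z_k<u_k^+$ for all~$k$. The difference $w_k=u_k^+-z_k$ satisfies
$$
w_{k+1}=\varphi(z_k+w_k)-\varphi(z_k),\qquad w_1\ge\varphi(4)-\varphi(3)>0,
$$
and $w_k$ is independent of~$z_k$ for $k\ge1$. The difference quotients of $\varphi$ converge to $\varphi'$ uniformly on $[-3,3]$. Hence there is $w_*>0$ such that
$$
\E\bigl[(\varphi(z_0+w)-\varphi(z_0))^{-1}\bigr]\le\frac3{4w}\quad\mbox{for $0<w\le w_*$}.
$$
For $w>w_*$ the left-hand side is at most $3/(4w_*)$, by monotonicity. Thus $\E w_{k+1}^{-1}\le\frac34\E w_k^{-1}+3/(4w_*)$ for $k\ge1$, and the sequence $\E w_k^{-1}$ is bounded. By Jensen's inequality, $\E(u_k^+-u_k^-)\ge\E w_k\ge c>0$.

\smallskip
(ii) Let $M\ge1$ be a random integer independent of~$\{z_k\}$. Given~$M$, replace each $\eta_k$, independently and with probability $1/(2M)$, by an independent variable with the uniform law $\lambda$ on $[-1,1]$. The new noise is stationary. Given $M$ and all its other values, its value at time zero has a law that dominates $\lambda/(2M)$. So~(B) holds.

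We still have $u_k^+\ge u_k^-$. The event that no replacement occurs at times $1,\dots,k$ is independent of~$\{z_j\}$, and its probability is at least $\frac12\IP\{M\ge k\}$. On this event the trajectories are those of~(i). Hence
$$
10\,\|\DD(u_k^+)-\DD(u_k^-)\|_\var\ge\E(u_k^+-u_k^-)\ge\tfrac c2\,\IP\{M\ge k\}.
$$
The right-hand side can be made to decay as slowly as we wish.
\end{proof}

The system in~(i) satisfies every hypothesis of \cite[Theorem~3.1]{KS26} except the continuous dependence of the conditional law on the past. Yet the laws of its trajectories do not approach each other, even weakly.

\section{Appendix: continuity of images of measures}

Statements of the following type are classical; see \cite[Chapter~9]{Bog10}. We prove the version used above. Let $V$ and $H$ be finite-dimensional spaces, and let $Y$ be a Polish space with a $\sigma$-finite measure~$\pi$. Let $f:H\times V\times Y\to H$ be a continuous map whose derivative $D_yf(u,y,z)$ in the second argument exists and is jointly continuous. Put $\varPhi_u(y,z)=(f(u,y,z),z)$.

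\begin{theorem}\label{t-image}
Let $\lambda\ll\ell\otimes\pi$ be a finite measure on $V\times Y$. Suppose that $D_yf(\hat u,y,z)$ is surjective for $\lambda$-almost every $(y,z)$. Then $(\varPhi_{\hat u})_*\lambda\ll\ell\otimes\pi$, and
$$
\|(\varPhi_u)_*\lambda-(\varPhi_{\hat u})_*\lambda\|_\var\to0\quad\mbox{as $u\to\hat u$}.
$$
\end{theorem}

\begin{proof}
Let $p(y,z)$ be the density of~$\lambda$, and let $u_j\to\hat u$. The distance in question is at most the $\pi$-integral of the distances between the images of $p(\cdot,z)\ell$ under $f(u_j,\cdot,z)$ and $f(\hat u,\cdot,z)$. Each of these is bounded by $\int p(y,z)\,\dd y$. By Fubini's theorem and dominated convergence, it suffices to prove both assertions for a fixed~$z$, which we now drop.

The function $p\in L^1(V)$ vanishes almost everywhere outside the open set $O$ where $D_yf(\hat u,\cdot)$ is surjective. Both assertions are preserved by finite sums and by $L^1$ limits of~$p$. Using a partition of unity, we may therefore assume that $p\ge0$ is continuous and compactly supported in an open ball~$B$, centred at some $y_0\in O$, whose radius is as small as we like, depending on~$y_0$.

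Choose a linear map $L:V\to\R^{\dim V-\dim H}$ such that $A=(D_yf(\hat u,y_0),L)$ is invertible, and set $g_u=(f(u,\cdot),L)$. If $B$ is small and $u$ is close to~$\hat u$, then $\|A^{-1}Dg_u-I\|\le\frac12$ on~$B$. So $g_u$ is a diffeomorphism of $B$ onto its image, and $(g_u)_*(p\ell)$ has the density
$$
q_u=\bigl(p/|\det Dg_u|\bigr)\circ g_u^{-1}\quad\mbox{on $g_u(B)$},\qquad q_u=0\quad\mbox{elsewhere}.
$$
These densities are uniformly bounded, are supported in a common compact set, and have the same integral.

Suppose that $q_{u_j}(x)>0$ along a subsequence. Then $x=g_{u_j}(y_j)$ with $y_j\in\supp p$. Any limit point $y$ of $\{y_j\}$ satisfies $g_{\hat u}(y)=x$, so $q_{u_j}(x)\to q_{\hat u}(x)$ along that subsequence. It follows that $(q_{u_j}-q_{\hat u})^+\to0$ pointwise. By dominated convergence,
$$
\|q_{u_j}-q_{\hat u}\|_{L^1}=2\int(q_{u_j}-q_{\hat u})^+\,\dd\ell\to0.
$$
Projecting to~$H$ gives both assertions.
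\end{proof}

\end{document}
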